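\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\II}{I}
\DeclareMathOperator{\AHI}{AHI}
\DeclareMathOperator{\TKh}{TKh}
\DeclareMathOperator{\SiKh}{\Sigma Kh}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pt}{pt}
\newcommand{\muu}{\mu^{\rm orb}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cC}{\mathcal C}
\newcommand{\bfv}{\mathbf v}

\title{Instantons and Khovanov skein homology on twisted $I$--bundles}
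\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be a compact connected non-orientable surface other than $\RP^2$, and let $L$ be a non-empty link in the orientable $I$--bundle over $\Sigma$. We show that the mod $2$ Khovanov skein homology of $L$ has rank at least $2$, with equality exactly when $L$ is isotopic to a simple closed curve on $\Sigma$. In particular, it detects the unknot. The proof bounds the instanton homology of $L$ in an arbitrary closed $3$--manifold containing the bundle. We also construct knots in the solid torus with arbitrarily large wrapping number whose Kauffman brackets are multiples of the core.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology \cite{Kh} detects the unknot in $S^3$, by a theorem of Kronheimer and Mrowka \cite{KM}. Its extension to links in $I$--bundles over surfaces, the \emph{Khovanov skein homology}, is due to Asaeda, Przytycki and Sikora \cite{APS}. Xie and Zhang showed that on the annulus \cite{XZ1} and on the torus \cite{XZ2}, only simple closed curves have skein homology of rank $2$. Li, Xie and Zhang \cite{LXZ} extended this to planar surfaces. These results concern product bundles. Among the twisted bundles, the one over $\RP^2$ was treated by Yang \cite{Yang}. This paper treats all the others.

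We first describe the complex. Write $\bF=\bZ/2$. For a compact connected surface $\Sigma\ne S^2,\RP^2$, let $M(\Sigma)$ be the $I$--bundle over $\Sigma$ with oriented total space. We identify $\Sigma$ with the zero section, and write $M(a)$ for the part of the bundle over $a\subset\Sigma$. A simple closed curve is \emph{trivial} if it bounds a disk and \emph{essential} otherwise. Let $\cC$ be the set of isotopy classes of essential curves, one-sided or two-sided.

Let $D$ be a diagram of a link $L\subset M(\Sigma)$. The orientation of $M(\Sigma)$ distinguishes the $0$--smoothing from the $1$--smoothing at each crossing, and this gives a cube of resolutions $D_v$. To a circle $\gamma$ assign $V(\gamma)=\bF\{\bfv_+,\bfv_-\}$, and put
\[
C(D)=\bigoplus_v\ \bigotimes_{\gamma\subset D_v}V(\gamma).
\]
Let $\coev=\bfv_+\otimes\bfv_-+\bfv_-\otimes\bfv_+$, and define $\ev$ by $\ev(\bfv_\pm\otimes\bfv_\mp)=1$ and $\ev(\bfv_\pm\otimes\bfv_\pm)=0$. The differential is the sum of the following edge maps.
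\begin{enumerate}
\item[(a)] A merge or split of trivial circles acts by Khovanov's map, with $\bfv_+$ the unit.
\item[(b)] Merging a trivial circle into an essential one acts by $\bfv_+\otimes x\mapsto x$ and $\bfv_-\otimes x\mapsto0$. The reverse split acts by $x\mapsto\bfv_-\otimes x$.
\item[(c)] Merging two essential circles into a trivial one acts by $x\otimes y\mapsto\ev(x\otimes y)\bfv_-$. The reverse split acts by $\bfv_+\mapsto\coev$ and $\bfv_-\mapsto0$.
\item[(d)] Every other saddle, including every saddle from one circle to one circle, acts by zero.
\end{enumerate}
Denote the homology by $\SiKh(L)$. It is graded over $\bZ\cC$, where $\bfv_\pm\in V(\gamma)$ has degree $\pm[\gamma]$ if $\gamma$ is essential and $0$ otherwise. We say that $\gamma$ \emph{occurs} in $\SiKh(L)$ if $[\gamma]$ has a non-zero coefficient in the degree of some non-zero homogeneous class.

These are the usual rules for orientable surfaces, applied without change. In particular, the boundary of a M\"obius band is treated like any other essential circle. Other conventions for such circles are possible, and our results refer to this one.

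\begin{Theorem}\label{thm_main}
Let $\Sigma\ne\RP^2$ be a compact connected non-orientable surface, and let $L\subset M(\Sigma)$ be a non-empty link. Then $\rank\SiKh(L)\ge2$, and equality holds if and only if $L$ is isotopic to a simple closed curve on $\Sigma$.
\end{Theorem}

The grading determines the curve. So $\SiKh$ distinguishes the unknot, and every other simple closed curve, from all other links.

\begin{Theorem}\label{thm_support}
Let $\Sigma\ne\RP^2$ be a compact connected surface which is non-orientable or has non-empty boundary. Let $a\subset\Sigma$ be a non-separating two-sided simple closed curve, or a non-separating properly embedded arc. Then $L$ can be isotoped off $M(a)$ if and only if every curve occurring in $\SiKh(L)$ can be isotoped off $a$.
\end{Theorem}

\begin{remark}
On the torus, the corresponding statement holds for every essential curve \cite{XZ2}. On the Klein bottle it does not. Let $c,c'$ be the two one-sided curves, and let $a$ be the non-separating two-sided curve, meeting $c$ once. Both resolutions of the one-crossing link $a\cup c$ are isotopic to $c'$, so only $c'$ occurs. But $a$ cannot even be homotoped off $c$, or off the boundary of a neighborhood of $c$.
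\end{remark}

For product bundles, the proofs in \cite{XZ2,LXZ} use a Floer group which has dimension $2^n$ on every crossingless $n$--component link. That group is an extremal eigenspace associated to the horizontal surface. In a twisted bundle over a closed surface, the horizontal surface is one-sided and its double cover is null-homologous, so this construction is not available. We instead compare $\SiKh$ with the Floer homology of an \emph{arbitrary} ambient manifold, without computing the latter on the resolutions. The skein complex determines multiplicities $m_\lambda$ of multicurves $a_\lambda$, and Theorem \ref{thm_comparison} states that
\[
\dim H(L)\le\sum_\lambda m_\lambda\dim H(a_\lambda),
\]
where $H$ is a generalized eigenspace in singular instanton homology.

The last result is independent of the others. It shows how much is lost on passing to the Euler characteristic. The \emph{wrapping number} of a link in the solid torus is its minimal geometric intersection number with a meridian disk. Its Kauffman bracket is a polynomial in the core $z$, and Hoste and Przytycki \cite{HP} conjectured that the degree equals the wrapping number. Ren \cite{Ren} recently found a knot with wrapping number $4$ and degree at most $2$. In fact, the degree gives no upper bound at all.

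\begin{Theorem}\label{thm_wrap}
Let $1\le d\le w$ with $d\equiv w\pmod 2$. There is a knot in the solid torus whose Kauffman bracket has degree $d$, while its wrapping number and the top annular degree of its skein homology both equal $w$.
\end{Theorem}

The quantitative form of Theorem \ref{thm_support} is not settled here. Our method bounds a Thurston norm, and cannot separate punctures from genus. For the annulus, the following question is Grigsby's conjecture (see \cite{Martin}).

\begin{Question}
Let $a$ be as in Theorem \ref{thm_support}. Is the minimal number of points of $L\cap M(a)$ equal to the maximum of $\sum_\gamma|\lambda_\gamma|\,i(\gamma,a)$ over the degrees $\lambda$ in which $\SiKh(L)$ is non-zero?
\end{Question}

Section \ref{sec_minimal} defines the multiplicities $m_\lambda$. Sections \ref{sec_local} and \ref{sec_comparison} prove the comparison theorem. Theorems \ref{thm_support}, \ref{thm_main} and \ref{thm_wrap} are proved in Sections \ref{sec_annuli}, \ref{sec_rank} and \ref{sec_wrap} respectively.

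\section{The minimal complex}\label{sec_minimal}

We first explain why $\SiKh(L)$ is an invariant. Assign a linear map to each connected dotted surface in $[0,1]\times\Sigma$ as follows. A planar surface with only trivial boundary circles gets the map of Khovanov's TQFT. An undotted planar surface with exactly two essential boundary circles gets $\id$, $\ev$ or $\coev$ on these two circles. On each of its incoming trivial circles it gets the functional $\bfv_+\mapsto1$, $\bfv_-\mapsto0$, and on each outgoing trivial circle it gets $\bfv_-$. Every other surface gets zero. This assignment respects gluing, because $\ev(\coev)=0$ in $\bF$ and because no planar surface has exactly one essential boundary circle. It also satisfies the local relations of Bar-Natan \cite{BN}. His invariance proof takes place in disks, so it applies here.

A \emph{multicurve} is a crossingless link on $\Sigma$ without trivial components. It is determined by its vector of multiplicities $\lambda\in\bZ\cC$, and we denote it by $a_\lambda$.

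Let $G$ be a product of copies of the algebraic group $\SL_2$ over $\bF$, one for each class in $\cC$ that appears in a resolution of $D$. Let $V_\gamma$ be the standard representation of the factor indexed by $\gamma$, and put $V^\lambda=\bigotimes_\gamma V_\gamma^{\otimes\lambda_\gamma}$. The two essential circles in rule (c) are parallel, and $\ev,\coev$ are $\SL_2$--invariant. So $C(D)$ is a complex of $G$--modules, and its $\bZ\cC$--grading is the weight grading. This point of view goes back to \cite{GLW,QW}. The differential also preserves the quantum grading
\begin{equation}\label{eqn_q}
q=|v|+\#\{\text{trivial circles labeled }\bfv_+\}-\#\{\text{trivial circles labeled }\bfv_-\},
\end{equation}
where $|v|$ is the number of $1$--smoothings.

We need two standard facts.
\begin{itemize}
\item The tuples of crossingless matchings, one for each $\gamma$, form a basis of $\operatorname{Hom}_G(V^\lambda,V^\nu)$ \cite{DP}.
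\item Each $V^\nu$ is a direct sum of indecomposable tilting modules $T(\lambda)$, with $0\le\lambda\le\nu$ coordinatewise and $\lambda\equiv\nu\pmod2$. The module $T(\lambda)$ is a summand of $V^\lambda$. Its weights are at most $\lambda$, and its $\lambda$--weight space is a line \cite[II.E]{Jantzen}.
\end{itemize}
Gaussian elimination in each quantum degree writes $C(D)$ as the sum of a contractible complex and a complex $C_{\min}$ in which no component of the differential between indecomposable summands is invertible. Let $m_\lambda$ be the total multiplicity of $T(\lambda)$ in $C_{\min}$.

\begin{Lemma}\label{lem_highest}
Let $\ell:\bZ\cC\to\bZ$ be linear, with $\ell([\gamma])\ge0$ for all $\gamma$. If $m_\nu>0$, then $\SiKh(L)$ is non-zero in some degree $\lambda\ge0$ with $\ell(\lambda)\ge\ell(\nu)$.
\end{Lemma}

\begin{proof}
Among the $\lambda$ with $m_\lambda>0$, first maximize $\ell(\lambda)$ and then maximize $\sum_\gamma\lambda_\gamma$. The only summands of $C_{\min}$ having the weight $\lambda$ are then the copies of $T(\lambda)$. A non-invertible endomorphism of $T(\lambda)$ is nilpotent, so it vanishes on the $\lambda$--weight line. Hence the differential is zero in degree $\lambda$.
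\end{proof}

\begin{Lemma}\label{lem_rank2}
Suppose $\rank\SiKh(L)\le2$ and some curve $\gamma$ occurs in $\SiKh(L)$. Then $C_{\min}=V_\gamma$. Moreover, the Kauffman state sum of $D$, written in the basis of multicurves, equals $\pm A^r\gamma$ for some $r$.
\end{Lemma}

\begin{proof}
In each homological and quantum degree the homology is a $G$--module, so its weights are invariant under changing the sign of any coordinate. Therefore $\SiKh(L)$ lies in a single bidegree and has weights $\pm m[\gamma]$, with $m>0$. By Steinberg's tensor product theorem, $m$ is a power of $2$.

The graded Euler characteristic is $\pm q^s(x_\gamma^m+x_\gamma^{-m})$ for some $s$. In the state sum, a trivial circle contributes a factor $q+q^{-1}$ and an essential circle $\beta$ contributes $x_\beta+x_\beta^{-1}$. Every resolution is non-empty, so setting all $x_\beta=\sqrt{-1}$ gives a multiple of $q+q^{-1}$. For even $m$ we would get $\pm2q^s$, so $m=1$.

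By Lemma \ref{lem_highest}, the only possible summands of $C_{\min}$ are $V_\gamma$ and $\bF$. Every non-invertible map between these modules is zero, so $C_{\min}=V_\gamma$. The last statement follows because the characters of the $V^\lambda$ are linearly independent.
\end{proof}

\section{Local relations in instanton Floer homology}\label{sec_local}

In this section and the next, either $\chi(\Sigma)<0$ or $\Sigma$ is the Klein bottle. Write $M=M(\Sigma)$, and fix the following data:
\begin{itemize}
\item a closed connected oriented $3$--manifold $Y\supset M$;
\item a link $J=J_1\cup J_2\cup J'$ in $Y-M$, where $J_1,J_2$ are knots and $J'\neq\emptyset$;
\item an arc $\omega\subset Y-M$ joining $J_1$ to $J_2$;
\item a closed oriented surface $F\subset Y$, and an integer $e$.
\end{itemize}
The torus $\partial N(J_1)$ meets $\omega$ once, so the singular instanton homology $\II(Y,L\cup J,\omega)$ of \cite{KM} is defined for every link $L\subset M$. We use complex coefficients and the conventions of \cite{XZ2}. The subscript $(2)$ denotes the generalized $2$--eigenspace of $\mu(\pt)$. Define
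\[
H(L)=\text{the generalized $e$--eigenspace of $\muu(F)$ on }\II(Y,L\cup J,\omega)_{(2)}.
\]
This subspace is defined over $\bQ$, so its intersection with the image of the integral homology is a lattice $\Lambda(L)$ of full rank. Put $\Phi(L)=\Lambda(L)\otimes\bF$.

Let $S$ be a cobordism from $L\cup J'$ to $L'\cup J'$ in $[0,1]\times(Y-J_1-J_2-\omega)$, not necessarily orientable. It induces a map $H(S)$ which preserves the lattices and is functorial up to sign. Hence $\Phi$ is a functor to $\bF$--vector spaces, with no sign ambiguity. The idea of reducing an integral form mod $2$ to remove the signs is taken from \cite{XZ2}.

The next lemma states the usual local relations (compare \cite[Section 8]{KM}) in our setting. A \emph{trivial handle} is a connected sum with a standard torus in a small ball.

\begin{Lemma}\label{lem_local}
\begin{enumerate}
\item If $U$ is an unknot split from $L$, then $\dim H(L\sqcup U)=2\dim H(L)$.
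\item Adding a standard sphere in a small ball to $S$ multiplies $H(S)$ by $0$. Adding a standard torus multiplies it by $\pm2$.
\item Suppose $S$ is obtained from $S'$ by attaching a tube. Let $S_1',S_2'$ be obtained from $S'$ by adding a trivial handle at one or the other foot of the tube. Then $2H(S)=\pm H(S_1')\pm H(S_2')$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $K\supset J_1\cup J_2$ be any link meeting $\omega$ only in its endpoints, and let $U$ be a small unknot near $\partial N(J_1)$. Torus excision \cite[Section 5]{KM} along $\partial N(J_1)$ gives
\[
\II(Y,K\sqcup U,\omega)_{(2)}\cong\II(Y,K,\omega)_{(2)}\otimes\AHI(U),
\]
where $\AHI$ is annular instanton homology \cite{Xie} and $\AHI(\emptyset)\cong\bC$. This isomorphism is natural for cobordisms supported near $U$.

Let $b$, $\epsilon$ and $\eta$ be the maps of a birth, a death and a trivial handle. By \cite[Proposition 5.9]{Xie}, $\AHI(U)$ has the basis $\bfv_+=b(1)$, $\bfv_-=\frac12\eta b(1)$, and pairs of pants act by Khovanov's formulas. Thus $\epsilon(\bfv_+)=0$, $\epsilon(\bfv_-)=\pm1$ and $\eta(\bfv_-)=0$. It follows that
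\[
\epsilon b=0,\qquad \epsilon\eta b=\pm2,\qquad 2\id=\pm(\eta b\epsilon+b\epsilon\eta).
\]
These maps commute with $\muu(F)$, which gives (1). For (2) and (3), isotope the cobordism so that the small surface, or the neck of the tube, lies near $U$ during a time interval in which the rest is a product.
\end{proof}

Call a cobordism \emph{flat} if it is the union of $[0,1]\times J'$ and a surface $W\subset[0,1]\times\Sigma$. We denote it simply by $W$.

\begin{Lemma}\label{lem_tubes}
Let $S$ be obtained from a flat cobordism $W$ by attaching tubes, each of which joins $W$ to $[0,1]\times J'$.
\begin{enumerate}
\item If some sphere component of $W$ has no tube, then $\Phi(S)=0$.
\item If each sphere component has exactly one tube and there are no other tubes, then $\Phi(S)=\Phi(W')$, where $W'$ is $W$ with its spheres removed.
\end{enumerate}
\end{Lemma}

\begin{proof}
Cut all $n$ tubes by Lemma \ref{lem_local}(3). This writes $2^nH(S)$ as a signed sum of $2^n$ terms, each given by $W$ with $n$ trivial handles. A sphere in $[0,1]\times\Sigma$ bounds a ball. Pushing the interior of this ball in the fiber direction makes it disjoint from the rest of $W$, so Lemma \ref{lem_local}(2) applies to each sphere. In case (1) all terms vanish. In case (2) only the term with a handle on every sphere survives, and it equals $\pm2^nH(W')$.
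\end{proof}

\begin{Lemma}\label{lem_closed}
Let $W$ be a flat cobordism between multicurves, all of whose components have Euler characteristic $0$. Suppose $W$ has closed components, and that they are two-sided. Then either $\Phi(W)=0$, or $\Sigma$ is the Klein bottle and $W$ factors through the empty link.
\end{Lemma}

\begin{proof}
The components with boundary are $\pi_1$--injective. Suppose some closed component is not. By the loop theorem, some closed component has a compressing disk whose interior misses $W$. The boundary of the disk is non-separating, because $[0,1]\times\Sigma$ contains no $\RP^2$. So this component is a sphere with a tube attached. By Lemma \ref{lem_local}, $H(W)$ is $\pm1\pm1$ times the map of the remaining cobordism, and hence $\Phi(W)=0$.

Otherwise a closed component is $\pi_1$--injective. It is then isotopic to a level surface, which gives the second alternative.
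\end{proof}

\section{The comparison theorem}\label{sec_comparison}

From now on we only consider multicurves that are homologous to $L$ mod $2$. This includes every $a_\lambda$ with $m_\lambda>0$. If $\Sigma$ is the Klein bottle, we assume the following condition.
\begin{enumerate}
\item[$(*)$] $H(a_\lambda)=0$ whenever $a_\lambda$ consists of parallel copies, possibly none, of the non-separating two-sided curve.
\end{enumerate}
Then $\Phi(W)=0$ in both alternatives of Lemma \ref{lem_closed}.

\begin{Theorem}\label{thm_comparison}
We have $\dim H(L)\le\sum_\lambda m_\lambda\dim H(a_\lambda)$.
\end{Theorem}

\begin{proof}
\emph{Step 1: a functor on tilting modules.}
The space of unparametrized multicurves isotopic to a given one is simply connected (see \cite{Gramain}). The only exceptions are among the multicurves in $(*)$, on which $\Phi$ vanishes. So $\Phi(a_\lambda)$ depends only on $\lambda$, up to canonical isomorphism. Choose a co-orientation of each two-sided class, in order to arrange its parallel copies.

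Put $\Psi(V^\lambda)=\Phi(a_\lambda)$. Given a tuple of crossingless matchings, take the product of each matching with the corresponding curve, performing the caps before the cups. The result is a flat cobordism made of annuli, and we let $\Psi$ of the tuple be the map that it induces. This respects composition. Indeed, a closed loop in a composite of matchings has the value $2=0$, and the corresponding torus gives $0$ by Lemma \ref{lem_closed}. So $\Psi$ is an $\bF$--linear functor, and it extends to direct sums and direct summands. Since $T(\lambda)$ is a summand of $V^\lambda$,
\begin{equation}\label{eqn_dim}
\dim\Psi(C_{\min})\le\sum_\lambda m_\lambda\dim H(a_\lambda).
\end{equation}

\emph{Step 2: the spectral sequence.}
By \cite[Theorem 6.8]{KM}, there is a spectral sequence converging to $\II(Y,L\cup J,\omega)$ whose first page is the cube of the groups $\II(Y,D_v\cup J,\omega)$, with the saddle maps, up to sign, on the edges. The $\mu$--operators act on it by \cite[Section 5]{Xie}; see also \cite[Section 5.1]{XZ2}. Therefore
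\[
\dim H(L)\le\dim H_*\Big(\bigoplus_vH(D_v)\Big)\le\dim H_*(E,\partial),\qquad E=\bigoplus_v\Phi(D_v).
\]
The second inequality is the universal coefficient theorem for the lattices. In \cite{KM} the arrows run from $1$--smoothings to $0$--smoothings. This replaces $C(D)$ by its dual, which has the same multiplicities $m_\lambda$, so we suppress the distinction.

\emph{Step 3: removing the trivial circles.}
Write $D_v=a_v\cup U_1\cup\dots\cup U_r$, where $a_v$ is a multicurve and the $U_i$ are trivial. Take a flat cobordism which is a product on $a_v$ and caps each $U_i$ with a disk. For $s\in\{\pm\}^r$, define
\[
B_s:\Phi(a_v)\to\Phi(D_v),\qquad B_s':\Phi(D_v)\to\Phi(a_v)
\]
by this cobordism and its reverse, with tubes to $[0,1]\times J'$ added as follows. In $B_s$, the $i$--th disk has a tube exactly when $s_i=-$. In $B_s'$, it has a tube exactly when $s_i=+$.

Give the copy of $\Phi(a_v)$ indexed by $(v,s)$ the degree $q(v,s)$ of \eqref{eqn_q}. By Lemma \ref{lem_tubes}, $B_s'B_s=\id$, and $B_t'B_s=0$ if $s_i=+$ and $t_i=-$ for some $i$. So the matrix $B'B$ is the identity plus terms that raise $q$. By Lemma \ref{lem_local}(1), $B$ is an isomorphism
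\[
\Psi(C(D))=\bigoplus_{v,s}\Phi(a_v)\longrightarrow E.
\]
Under this isomorphism, $\partial$ becomes $(B'B)^{-1}B'\partial B$.

\emph{Step 4: the leading term of the differential.}
Consider an edge $v\to u$, where $D_v$ has $r$ trivial circles and $D_u$ has $r'$. The entry of $B'\partial B$ from $(v,s)$ to $(u,t)$ is induced by a flat cobordism $W$ with $n$ tubes, where
\[
\chi(W)=r+r'-1,\qquad n=\#\{i:s_i=-\}+\#\{i:t_i=+\}.
\]
Hence $q(u,t)-q(v,s)=2n-\chi(W)$.

The boundary of $W$ is essential, so its only components of positive Euler characteristic are spheres. If the entry is non-zero, then every sphere has a tube, and so $2n-\chi(W)\ge0$. Equality holds exactly when each sphere has one tube, there are no other tubes, and the other components are annuli or M\"obius bands. In that case the entry is $\Phi(W')$, by Lemma \ref{lem_tubes}(2).

We list the entries with equality. The circles not involved in the saddle keep their labels.
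\begin{itemize}
\item In case (a), the saddle lies on a sphere. The condition that this sphere has one tube gives Khovanov's formulas.
\item In case (b), the saddle lies on an annulus which is the trace of an isotopy. In case (c), it lies on a cup or cap annulus. In both cases the annulus has no tube, so an incoming trivial circle is labeled $+$ and an outgoing one is labeled $-$.
\item In case (d), the saddle lies on a component with $\chi=-1$, unless it turns a trivial circle into the boundary of a M\"obius band or conversely. Then it lies on a M\"obius band parallel to a subsurface of $\Sigma$.
\end{itemize}
We conclude that $\partial=\partial_0+\partial_1+\partial_2$. Here $\partial_0$ is $\Psi$ of the differential of $C(D)$. The term $\partial_1$ preserves $q$, and its entries are given by annuli together with one M\"obius band. The term $\partial_2$ raises $q$.

\emph{Step 5: perturbation.}
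Apply $\Psi$ to the deformation retraction of $C(D)$ onto $C_{\min}$. This gives a strong deformation retraction of $(E,\partial_0)$ onto $\Psi(C_{\min})$. Its homotopy $h$ preserves $q$, and the entries of $h$ are sums of maps given by annuli.

The entries of $(h\partial_1)^N$ are sums of maps of flat cobordisms, each glued from annuli and $N$ M\"obius bands. A component with boundary contains at most one of these M\"obius bands, and the number of such components is bounded in terms of $D$. For large $N$ there is thus a closed component. The closed components are two-sided by construction, so $(h\partial_1)^N=0$ by Lemma \ref{lem_closed}. Since $q$ is bounded, $h(\partial_1+\partial_2)$ is nilpotent.

By the homological perturbation lemma \cite{Crainic}, $(E,\partial)$ is homotopy equivalent to a complex with underlying space $\Psi(C_{\min})$. The theorem now follows from \eqref{eqn_dim} and Step 2.
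\end{proof}

\section{Vertical annuli and disks}\label{sec_annuli}

Let $K\subset Y$ be a link. If a closed connected oriented surface $R$ has genus $g$ and meets $K$ in $n$ points, put $x_K(R)=\max\{0,2g-2+n\}$. Extend $x_K$ additively to disconnected surfaces. We use the following results of Xie and Zhang.

\begin{Theorem}\label{thm_XZ}
Let $R$ be connected, with $|R\cdot K|$ odd and at least $3$. Let $\omega$ be an arc joining two components of $K$ which both meet $R$.
\begin{enumerate}
\item The eigenvalues of $\muu(R)$ on $\II(Y,K,\omega)_{(2)}$ are integers which are at most $x_K(R)$.
\item If $Y-K$ is irreducible and $R$ minimizes $x_K$ in its homology class, then $x_K(R)$ is an eigenvalue.
\end{enumerate}
\end{Theorem}

Part (1) is \cite[Proposition 6.1]{XZ1}. Part (2) is \cite[Theorem 2.1]{XZ2}, which is stated for closed $\omega$. Our arc is homologous in $H_1(Y,K;\bF)$ to the union of a closed curve and an arc on $R$. Deleting the latter arc does not change the top eigenspace, by excision along $R$ and \cite[Proposition 6.7]{XZ1}.

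Now let $\Sigma\ne\RP^2$ be closed and non-orientable, and let $a$ be a non-separating two-sided curve. Suppose $M-L$ is irreducible. Let $k\ge0$ be an integer such that $\sum_\gamma|\lambda_\gamma|\,i(\gamma,a)\le k$ for every degree $\lambda$ in which $\SiKh(L)$ is non-zero.

Let $Y=M\cup M'$ be the double of $M$, and let the torus $F$ be the double of $M(a)$. The manifold $Y$ is an aspherical circle bundle over $\Sigma$. Its fiber is torsion in homology, so $H_1(Y;\bQ)\cong H_1(\Sigma;\bQ)$. Orient $L$ so that $F\cdot L\ge0$, and choose $j\in\{3,4\}$ so that $j+F\cdot L$ is odd. The link $J\subset M'$ has two parts.
\begin{itemize}
\item The first consists of parallel copies $J_1,\dots,J_j$ of a knot that meets $F$ once, positively.
\item The second part $J_0$ is empty if $\Sigma$ is the Klein bottle. Otherwise, choose a link in $M'-F$ with non-contractible components, whose projections generate $H_1(\Sigma-a)$ and include a curve that fills $\Sigma-a$. Let $J_0$ consist of $N$ parallel copies of this link, where $N>j+|F\cap L|$.
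\end{itemize}
Let $\omega\subset M'$ join $J_1$ to $J_2$. The complement of $L\cup J$ is irreducible, since it is the union of two irreducible manifolds along an incompressible surface.

\begin{Proposition}\label{prop_norm}
There is a connected surface $R$ homologous to $F$, of genus $g\ge1$, which meets $L\cup J$ in $n$ points and satisfies $2g-2+n\le k+j$.
\end{Proposition}

\begin{proof}
Take a surface in the class $[F]$ that minimizes $x_{L\cup J}$, and discard its null-homologous components. Its norm is less than $N$. Each component has positive genus, and therefore meets $J$ in fewer than $N$ points. So each component has zero algebraic intersection with every component of $J_0$. These curves span the kernel of intersection with $F$ on $H_1(Y;\bQ)$. Hence every component represents a multiple of $[F]$, and being connected it represents $\pm[F]$. Let $R$ be a component that represents $[F]$. It is again norm-minimizing.

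Take $e=2g-2+n$ in the definition of $H$. By Theorem \ref{thm_XZ}(2), $H(L)\ne0$. Suppose $e>k+j$. If $m_\lambda>0$, then Lemma \ref{lem_highest} shows that $a_\lambda$ can be isotoped to meet $F$ in at most $k$ points. So $H(a_\lambda)=0$ by Theorem \ref{thm_XZ}(1), applied to $F$. Condition $(*)$ holds for the same reason. Theorem \ref{thm_comparison} now gives $H(L)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_support}]
If $L$ misses $M(a)$, then it has a diagram that misses $a$, and one direction follows. For the converse, note that removing a split sublink contained in a ball only removes a non-zero tensor factor of $\bZ\cC$--degree $0$. So we may assume that $M-L$ is irreducible.

Suppose first that $\Sigma$ is closed. Apply Proposition \ref{prop_norm} with $k=0$. Since $n\ge j$, the surface $R$ is a torus disjoint from $L\cup J_0$. It is non-separating and hence incompressible. Isotope $R$ in $Y-L$ until all circles of $R\cap\partial M$ are essential. Then $R\cap M$ is a union of incompressible annuli representing $[M(a)]\neq0$ in $H_2(M,\partial M)$. One of these annuli is non-separating. By \cite{Wald} it is isotopic to $M(a')$ for some non-separating two-sided curve $a'$.

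On the Klein bottle, $a'$ must be isotopic to $a$. If $\chi(\Sigma)<0$, then $R$ is isotopic to the vertical torus over some curve $a''$. The curve $a'$ is homotopic into $a''$, so the two are isotopic. The projection of every component of $J_0$ can be homotoped off $a''$, and one of them fills $\Sigma-a$. So $a''$ is isotopic to $a$. This proves the closed case.

Now suppose $\partial\Sigma\ne\emptyset$. Attach a connected non-orientable surface of large genus along $\partial\Sigma$ to obtain a closed surface $\hat\Sigma$. The inclusion is $\pi_1$--injective, so the skein complex is unchanged. If $a$ is closed, put $\hat a=a$. Otherwise, extend $a$ by an essential arc outside $\Sigma$ to a two-sided curve $\hat a$. In both cases $\hat a$ is non-separating. By the closed case, $L$ misses an annulus $Q$ isotopic to $M(\hat a)$, and we may assume that $\partial Q=\partial M(\hat a)$.

Remove the inessential circles of $Q\cap M(\partial\Sigma)$ by an isotopy in the complement of $L$. There are no essential circles, since $\hat a$ is not homotopic into $\partial\Sigma$. If $a$ is closed, then $Q\subset M(\Sigma)$. If $a$ is an arc, two arcs of intersection remain. They span $Q$, because neither half of $\hat a$ can be homotoped into $\partial\Sigma$. In both cases $Q\cap M(\Sigma)$ is an essential annulus or a product disk with the same horizontal boundary as $M(a)$. It is therefore isotopic to $M(a)$ in $M(\Sigma)$.
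\end{proof}

\section{Links of rank \texorpdfstring{$2$}{2}}\label{sec_rank}

We begin with the two cases that cannot be simplified by cutting.

\begin{Proposition}\label{prop_Klein}
Let $\Sigma$ be the Klein bottle or the M\"obius band, and let $\gamma$ be a one-sided curve or the boundary of a M\"obius band. If $\rank\SiKh(L)\le2$ and $\gamma$ occurs in $\SiKh(L)$, then $L$ is isotopic to $\gamma$.
\end{Proposition}

\begin{proof}
Let $\Sigma$ be the Klein bottle, and let $a$ be its non-separating two-sided curve. Then $M$ fibers over $S^1$ with fiber the annulus $M(a)$. The curve $\gamma$ is a closed braid for this fibration, with $k=1$ strand if it is one-sided and $k=2$ strands otherwise. The manifold $M-L$ is irreducible, since a split sublink in a ball would make the rank at least $4$.

By Lemma \ref{lem_rank2}, $L$ is a unit multiple of $\gamma$ in the Kauffman bracket skein module of $M$. Blackboard framings of one-sided curves are half-integral, but this only affects the unit. Set $A=-1$, and evaluate at the diagonal representations $\pi_1(M)\to\bZ\to\SL_2(\bC)$. We obtain
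\[
\prod_i(x^{w_i}+x^{-w_i})=x^k+x^{-k},
\]
where the $w_i$ are the winding numbers of the components. So $L$ is a knot with winding number $\pm k$.

Apply Proposition \ref{prop_norm}, choosing $J$ transverse to the torus fibers of $Y$. Since $n\ge k+j$, the surface $R$ is a torus which meets $L$ in $k$ points, all of the same sign. As in Section \ref{sec_annuli}, we remove the inessential circles of $R\cap\partial M$. The disks involved miss $L$, because their algebraic intersection with $L$ is zero. This yields an annulus isotopic to $M(a)$ that meets $L$ in $k$ points. After an isotopy, $L$ is the closure of a tangle $T\subset[0,1]\times M(a)$ consisting of $k$ arcs that join the two ends.

Take $e=k+j$. By excision, $H(L)$ is the sutured instanton homology of $T$ in the product sutured manifold $[0,1]\times M(a)$, as defined in \cite[Section 7]{XZ1}. It is shown there that, for a tangle in a product manifold whose components all join the two ends, this group has dimension $1$ exactly when the tangle is a braid. In particular, $\dim H(\gamma)=1$. We have $H(L)\ne0$ by the proof of Proposition \ref{prop_norm}, and $(*)$ holds because $e>j$. So Theorem \ref{thm_comparison} and Lemma \ref{lem_rank2} give $\dim H(L)=1$. Hence $L$ is a closed $k$--braid.

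If $k=1$, then $L$ is a section of the annulus bundle. There are two sections up to isotopy, namely the two one-sided curves, and the grading shows that $L$ is $\gamma$.

Suppose $k=2$. Cap off the annulus fibers with disks to embed $M$ in $S^1\times S^2$, and let $Z$ be the $2$--braid traced by the centers of the disks. Then $L\cup Z$ is the closure of a spherical $4$--braid. Over $\bQ(A)$, the skein class of such a closure is the trace of the braid on the two-dimensional space of crossingless matchings. Up to a unit, this is the trace of the reduced Burau matrix of its image $\beta$ under $B_4\to B_3$.

The monodromy of $\gamma\cup Z$ is a rotation by $\pi$ that exchanges the four marked points in pairs. It lies in the kernel $(\bZ/2)^2$ of the map from the mapping class group of the four-punctured sphere to $\mathrm{PSL}_2(\bZ)$. So its trace is $2$ times a unit, and the same holds for $L\cup Z$.

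Setting the Burau parameter $t$ equal to $-1$ shows that the image of $\beta$ in $\SL_2(\bZ)$ has trace $\pm2$. Thus $\beta$ is conjugate to $\sigma_1^m$ times a central element. Its trace is a unit times $1+(-t)^m$, which forces $m=0$. So the monodromy of $L\cup Z$ also lies in $(\bZ/2)^2$. It is determined by its permutation, and hence equals the monodromy of $\gamma\cup Z$. Therefore a diffeomorphism of $M$ takes $\gamma$ to $L$. The curve $\gamma$ is a regular fiber of the Seifert fibration of $M$ over $D^2(2,2)$, and this fibration is unique up to isotopy. So $L$ is isotopic to $\gamma$.

Finally, let $\Sigma$ be the M\"obius band, and embed it in the Klein bottle. By the above, $L$ is a fiber of a Seifert fibration of the larger bundle. The annulus $M(\partial\Sigma)$ is incompressible in the exterior of $L$, and its boundary has the fiber slope. So we may take the fibration to contain this annulus as a union of fibers. Then $L$ is a fiber of the solid torus $M(\Sigma)$, and it is isotopic to $\gamma$ there.
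\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
A simple closed curve has rank $2$. Conversely, suppose $\rank\SiKh(L)\le2$. By Lemma \ref{lem_rank2}, at most one curve occurs in $\SiKh(L)$.

Suppose there is a non-separating arc, or a non-separating two-sided curve, that misses every curve that occurs. By Theorem \ref{thm_support}, we can isotope $L$ into the bundle over its complement. The complement is connected and $\pi_1$--injective, so passing to it does not change the rank. We repeat this as long as possible. Each step lowers the first Betti number or the number of handles and crosscaps, and raises neither the latter number nor $-\chi$. So the process stops at some subsurface $\Sigma'$.

If no curve occurs on $\Sigma'$, then $\Sigma'$ is a disk. In this case $\SiKh(L)$ is ordinary Khovanov homology, and $L$ is the unknot by \cite{KM}.

Otherwise exactly one curve $\gamma$ occurs. It is one-sided or separating, since otherwise we could cut along a parallel copy. Consider a component of $\Sigma'-N(\gamma)$. If it meets $\partial\Sigma'$, then it contains no non-separating arc with endpoints on $\partial\Sigma'$, so it is an annulus. If it does not, then it contains no non-separating two-sided curve and is not a disk, so it is a M\"obius band. Thus $\Sigma'$ is an annulus, a M\"obius band or a Klein bottle. For the annulus, the statement of the theorem is proved in \cite[Theorem 1.2]{LXZ}. The other two cases follow from Proposition \ref{prop_Klein}.
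\end{proof}

\section{The Kauffman bracket and the wrapping number}\label{sec_wrap}

Here the surface is an annulus. For a tangle $T\subset[0,1]\times D^2$ with $n$ endpoints at each end, let $\TKh(T)$ be the skein homology of its closure in annular degree $n$. Only resolutions with $n$ through strands contribute. So $\TKh$ takes compositions to tensor products, and it is unchanged by adding a vertical strand at the side. If $\TKh(T)\ne0$, then the closure has wrapping number $n$.

Call $T$ \emph{pinched} if its class in the Temperley--Lieb algebra is a linear combination of diagrams with one through strand. Ren \cite{Ren} observed that the kernel of the Burau representation produces tangles in which the identity diagram has coefficient zero. We apply his observation on five strands, and then iterate.

\begin{Lemma}\label{lem_pinched}
For every odd $w\ge1$, there is a pinched tangle $T_w$ with $w$ endpoints at each end such that $\TKh(T_w)\ne0$.
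\end{Lemma}

\begin{proof}
Let $T_1$ be a vertical strand. By \cite{Bigelow}, the Burau representation of $B_5$ has a non-trivial element $\beta$ in its kernel. It is pure and not central, so it moves some arc $\alpha$ that joins two punctures. The arcs joining the other three punctures in the complement of $\alpha$ fill that complement. Hence one of them, $\alpha'$, has positive geometric intersection with $\beta(\alpha)$. After conjugation, $\alpha$ and $\alpha'$ are the standard arcs joining the punctures $1,2$ and $3,4$. Put
\[
T_3=\mathrm{cap}_{34}\circ\beta\circ\mathrm{cup}_{12}.
\]

The coefficient of the identity diagram in $T_3$ is a matrix entry of the Burau representation \cite[Section 2.2]{Ren}. It is therefore the same as for $\beta=1$, namely zero. So $T_3$ is pinched. The complex computing $\TKh(T_3)$ is the corresponding entry of the Khovanov--Seidel complex of $\beta$ (see \cite{AGW}). By \cite{KS}, its homology has dimension twice the geometric intersection number of $\alpha'$ and $\beta(\alpha)$. So $\TKh(T_3)\ne0$.

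The last endpoints at the two ends of $T_3$ are joined by a strand. For $w\ge5$, let $T'$ be obtained by replacing this strand with $w-2$ parallel copies. Put
\[
T_w=T'\circ(1_2\otimes T_{w-2}).
\]
Expand $T_{w-2}$ into diagrams with one through strand, and slide their cups along the parallel copies. Every term then factors through $T_3$. Hence $T_w$ is pinched.

It remains to show that $\TKh(T')\ne0$. By \cite{Xie,XZ1}, the top annular degree of a link is at least the minimum of $2g+n$, taken over connected meridional surfaces of genus $g$ that meet the link in $n$ points. Every such surface meets the closure of $T'$ in at least $w-2$ points, so $2g+n\ge w$ if $g\ge1$. A disk meets the sublink formed by the closure of $T_3$ at least three times, and it meets each of the other $w-3$ copies. So $2g+n\ge w$ in all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_wrap}]
Place $d-1$ vertical strands beside $T_{w-d+1}$. The resulting tangle has no closed components, and exactly $d$ of its arcs join the two ends. Compose it with a braid so that the closure is a knot $K$ which traverses these $d$ arcs in the same direction.

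A braid has $\TKh\cong\bF$. So by Lemma \ref{lem_pinched}, the wrapping number and the top annular degree of $K$ both equal $w$. The tangle is a combination of diagrams with at most $d$ through strands, so $\deg_z\langle K\rangle\le d$. At $A=-1$ the bracket is, up to sign, the Chebyshev polynomial of degree $d$, because $K$ has winding number $d$. Hence $\deg_z\langle K\rangle=d$.
\end{proof}

\end{document}
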